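# AdS/CFT and the Double Copy: Einstein Gravity from Gluon Amplitudes at All Multiplicities

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a tree-level double copy for Einstein gravity in Euclidean AdS$_{d+1}$, for every $d\ge3$, any number of gravitons and arbitrary polarizations. Flat-space multiparticle solutions are mapped to AdS solutions by an average over auxiliary momenta, continued in their dimension. Gluons require $3-d$ auxiliary dimensions and gravitons require $1-d$. Together with an exact off-shell form of the KLT relation, this gives the nonlinear AdS metric and all tree-level stress-tensor correlators from flat gluon amplitudes. For odd $d$ the average is a differential operator, and we obtain every total-energy pole of every graviton correlator in closed form.

## 1 Introduction

The double copy expresses flat-space graviton amplitudes as products of gluon amplitudes [1]. Guo [2] proposed that nonlinear gravity in the AdS bulk is likewise a product of gauge fields. In that proposal each current is dressed with a bulk-to-boundary propagator, and a product operator organizes the fields into a commutative ring. The argument proceeds by analogy, and the dressing cannot be taken literally. For one particle in pure AdS$_4$ it gives $e^{-2kz}$, whereas the Einstein equations require $(1+kz)e^{-kz}$.

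The established results are limited in multiplicity or in sector. The convolution double copy in (A)dS is known at linear order [3], and correlator double copies are known at three and four points [4]. A Grassmannian construction reaches five points in (A)dS$_4$, for discontinuities of correlators, and leaves general multiplicity open [5]. At all multiplicities in (A)dS$_4$ there are an expansion of gluon correlators in flat amplitudes [6], a double copy for the self-dual sector [7], and all-plus formulas [8]. The authors of [7] suggest that a similar expansion should exist for full Einstein gravity. General graviton correlators are fixed by recursion from gravitational vertices [9] or by a uniqueness theorem [10], but neither relates them to gluons.

This work gives a double copy without these restrictions. Its geometric ingredient is the AdS/Ricci-flat map of Caldarelli, Camps, Goutéraux and Skenderis [11], which requires a solution to be known as a function of the dimension. We supply such solutions to all orders using Riesz distributions [12]. Negative dimensions and dimension-shifting operators are familiar from [13], and merged external data are used in [6].

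In part II, we obtain the off-shell graviton current from gluon amplitudes. In part III, we construct the transform and prove that it produces solutions of the AdS field equations. In part IV, we derive the boundary correlators.

## 2 General Formula for the Double Copy of Currents

### 2.1 Introduction of Multiparticle Solutions

Take momenta and polarizations in $\mathbb C^D$ with $K_i^2=\epsilon_i^2=\epsilon_i\cdot K_i=0$, and commuting parameters with $t_i^2=0$. For a set $I$ of labels write
$$t_I=\prod_{i\in I}t_i,\qquad K_I=\sum_{i\in I}K_i,\qquad s_I=-K_I^2,$$
and assume $s_I\neq0$ for $|I|\ge2$. Tree-level perturbation theory is encoded in the gauge field and inverse metric [9]
$$A=\sum_I t_I A_I\,e^{iK_I\cdot X},\qquad G^{MN}=\delta^{MN}+\sum_I t_I H_I^{MN}e^{iK_I\cdot X}.\tag{1}$$
Here $A_i$ is $\epsilon_i$ times a colour generator, and $H_i=\epsilon_i\otimes\epsilon_i$.

We use Lorenz gauge and harmonic coordinates. Bochner's formula for the coordinate functions turns the vacuum Einstein equations into
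$$G^{RS}\partial_R\partial_SG^{MN}=2G^{RU}G^{SV}\Gamma^M_{RS}\Gamma^N_{UV}.\tag{2}$$
The coefficient of $t_I$ gives $s_IH_I$ in terms of lower currents, so (2) has a unique solution of the form (1).

This solution satisfies the gauge condition $\Gamma^M\equiv G^{RS}\Gamma^M_{RS}=0$. Indeed, $\Gamma_i=0$, and by the Bianchi identity a lowest nonzero coefficient would obey $s_I\Gamma_I=0$. The same argument applies to Yang–Mills theory.

By induction, $A_I$ and $H_I$ are combinations of the vectors $\epsilon_i,K_i$ and of their tensor products, respectively. The coefficients are polynomials in inner products and in the $1/s_J$ with $J\subseteq I$. They do not depend on $D$.

### 2.2 The Double Copy of Amplitudes

Let $\mathcal A$ denote colour-ordered gluon tree amplitudes, normalized with propagators $1/s_J$ and
$$\mathcal A_3=\epsilon_1\cdot\epsilon_2\;\epsilon_3\cdot K_1+\text{cyclic}.$$
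Let $S$ be the KLT kernel, the inverse of the matrix of bi-adjoint scalar amplitudes on a basis of orderings. The KLT theorem [1] states that, in any dimension,
$$\mathcal M=\sum_{\sigma,\sigma'}\mathcal A(\sigma)\,S[\sigma|\sigma']\,\mathcal A(\sigma')\tag{3}$$
is the Einstein tree amplitude for polarizations $\epsilon_i\otimes\epsilon_i$, with $\mathcal M_3=\mathcal A_3^2$ and propagators $1/s_J$. Write $H_I(P)=H_I^{MN}P_MP_N$. For a last leg with $K_0=-K_I$, the theorem reads
$$s_IH_I(\epsilon_0)\big|_{s_I=0}=\mathcal M(I,0).\tag{4}$$

### 2.3 The Double Copy of the Classical Field

We need $H_I$ away from $s_I=0$. KLT products of currents reproduce it up to gauge terms and terms regular at $s_I=0$ [14]. We fix it exactly by a Born subtraction, a device also used to extract potentials from amplitudes [15].

Add three flat dimensions and two legs $a,b$. Leg $a$ has null momentum $(P,\sqrt{-P^2},0,0)$, and $K_b=-K_a-K_I$. Their polarizations $e,\bar e$ are null vectors in the last two dimensions, with $e\cdot\bar e=1$. Put $D_J=s_J-2P\cdot K_J$, so that leg $b$ is on shell when $D_I=0$.

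**Result 1.** *For $|I|\ge2$, on the hyperplane $D_I=0$,*
$$H_I(P)=\mathcal M(a,I,b)-\sum_{r\ge2}\ \sum_{(J_1,\dots,J_r)}\frac{H_{J_1}(P)\,H_{J_2}(P+K_{L_1})\cdots H_{J_r}(P+K_{L_{r-1}})}{D_{L_1}\cdots D_{L_{r-1}}}.\tag{5}$$
*The sum is over ordered partitions of $I$, and $L_j=J_1\cup\dots\cup J_j$. This formula determines every component of $H_I$ from the products (3).*

*Proof.* Perturb the solution $G$ by $t_a\psi\,e\otimes e$, with $e\cdot\partial\psi=0$. Every component of the variation of $\Gamma^M_{RS}$ has a lower index along the added dimensions, where the background connection vanishes. The right side of (2) is therefore unchanged, and (2) becomes $G^{RS}\partial_R\partial_S\psi=0$.

Writing $\psi=\sum_Jt_J\psi_Je^{i(K_a+K_J)\cdot X}$ with $\psi_\emptyset=1$, we find
$$D_J\psi_J=\sum_{\emptyset\ne L\subseteq J}H_L(P+K_{J\setminus L})\,\psi_{J\setminus L}.$$
By (4), the right side for $J=I$ equals $\mathcal M(a,I,b)$ at $D_I=0$. Iterating the recursion and isolating the term $L=I$ gives (5).

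Since $s_I\ne0$, the hyperplane misses the origin. A generic $P$ is moved onto it by the factor $\lambda=s_I/(2P\cdot K_I)$, and $H_I(P)=\lambda^{-2}H_I(\lambda P)$. ∎

For two particles, (2) and (5) both give
$$\begin{aligned}s_{12}H_{12}(P)={}&(V\cdot P)^2+s_{12}\,(\epsilon_1\cdot\epsilon_2)(\epsilon_1\cdot P)(\epsilon_2\cdot P)\\&+(\epsilon_1\cdot\epsilon_2)(K_{12}\cdot P)\left[(\epsilon_2\cdot K_1)\epsilon_1+(\epsilon_1\cdot K_2)\epsilon_2-\tfrac14(\epsilon_1\cdot\epsilon_2)K_{12}\right]\cdot P,\end{aligned}\tag{6}$$
where $V=\frac12(\epsilon_1\cdot\epsilon_2)(K_1-K_2)+(\epsilon_1\cdot K_2)\epsilon_2-(\epsilon_2\cdot K_1)\epsilon_1$ is the gluon vertex.

## 3 Double Copy in AdS Gravity

### 3.1 The Transform and the Bulk-to-Boundary Propagator

The background is $ds^2=(d\mathbf x^2+dz^2)/z^2$, with $x^\mu=(x^a,z)$. Take generic momenta $\mathbf k_i\in\mathbb R^d$ and null transverse polarizations $\epsilon_i\in\mathbb C^d$. Write $\mathbf k_J=\sum_{i\in J}\mathbf k_i$ and $k_J=|\mathbf k_J|$.

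Introduce auxiliary coordinates $w$ with momenta $q_i$, and set
$$X=(\mathbf x,z,w),\qquad K_i=(\mathbf k_i,iE_i,q_i),\qquad E_i=\sqrt{k_i^2+q_i^2},\qquad Q_{ij}=q_i\cdot q_j.\tag{7}$$
Let $E_J$ and $q_J$ be the sums over $i\in J$. For $|J|\ge2$ the triangle inequality gives
$$s_J=E_J^2-q_J^2-k_J^2\ \ge\ \Big(\sum_{i\in J}k_i\Big)^2-k_J^2>0.\tag{8}$$

Let $\mathcal C_I$ be the ring of polynomials in $Q_{ij}$, $E_i^{\pm1}$, $1/s_J$ and $z^{\pm1}$, with labels in $I$. By (8), its elements are analytic near the closed cone $Q\ge0$, and all their derivatives grow at most polynomially on it. The ring contains the components $A_{I\mu}$ and $H_I^{\mu\nu}$. It also contains $\operatorname{tr}_wH_I$, the trace over the auxiliary directions.

For $n=|I|$ and large $\alpha$, the Riesz distribution on symmetric $n\times n$ matrices is
$$R_\alpha(\phi)=\frac1{\Gamma_n(\alpha)}\int_{Q>0}\phi(Q)\,(\det Q)^{\alpha-\frac{n+1}2}\,dQ,$$
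where $\Gamma_n$ is the multivariate gamma function. We use the following classical facts [12]. The distribution $R_\alpha$ is entire in $\alpha$. With $\Omega=\det\!\big(-\tfrac{1+\delta_{ij}}2\,\partial/\partial Q_{ij}\big)$, it obeys
$$R_\alpha(e^{-\operatorname{tr}ZQ})=(\det Z)^{-\alpha},\qquad R_\alpha(\phi)=R_{\alpha+1}(\Omega\phi),\qquad R_0(\phi)=\phi(0).\tag{9}$$
For integer $2\alpha\ge n$, it equals $\pi^{-n\alpha}\int\prod_id^{2\alpha}q_i\;\phi(q_i\cdot q_j)$.

For $f\in\mathcal C_I$ and $z>0$, define
$$\mathcal T_\alpha[f](z)=R_\alpha\Big(f\prod_{i\in I}\frac{c_i\,e^{-zE_i}}{E_i}\Big).\tag{10}$$
By the second identity in (9), this can be written as a convergent integral for every real $\alpha$. For one particle it is a Tricomi function:
$$\mathcal T_\alpha[1]=2c\,(2k)^{2\alpha-1}e^{-kz}\,U(\alpha,2\alpha,2kz)=\frac{2c}{\sqrt\pi}\Big(\frac z{2k}\Big)^{\frac12-\alpha}K_{\frac12-\alpha}(kz).$$

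The constants $c_i$ only rescale the $t_i$, and we hold them fixed when varying $\alpha$. At the end we choose $c_i=\sqrt\pi\,k_i^{1-2\alpha}/\Gamma(\frac12-\alpha)$, so that $\mathcal T_\alpha[1]\to1$ at the boundary. Then $\alpha=\frac{3-d}2$ gives the gluon bulk-to-boundary propagator, and $\alpha=\frac{1-d}2$ gives the graviton propagator, which we call $\mathcal K(kz)$.

### 3.2 Commutative Ring Structure and Continuation in Dimension

**Lemma 1.** *If $f\in\mathcal C_I$ and $f'\in\mathcal C_J$ with $I,J$ disjoint, then*
$$\mathcal T_\alpha[f]\,\mathcal T_\alpha[f']=\mathcal T_\alpha[ff'],\qquad\partial_z\mathcal T_\alpha[f]=\mathcal T_\alpha[(\partial_z-E_I)f].$$
*In particular, $\mathcal T_\alpha$ is a homomorphism on the commutative ring $\bigoplus_It_I\,\mathcal C_I$.*

*Proof.* For large $\alpha$, write the off-diagonal block as $Q_{IJ}=Q_{II}^{1/2}CQ_{JJ}^{1/2}$. Then
$$\det Q=\det Q_{II}\,\det Q_{JJ}\,\det(1-CC^T),$$
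and the Jacobian is $(\det Q_{II})^{|J|/2}(\det Q_{JJ})^{|I|/2}$. Integration over $C$ leaves the product of the two Riesz densities, with the constant fixed by (9). Analyticity extends the identity to all $\alpha$. The second identity follows by differentiating (10). ∎

Agreement of two analytic functions at integer dimensions does not by itself imply agreement elsewhere. The next lemma supplies this step.

**Lemma 2.** *Let $\Phi_\alpha=\sum_j\alpha^j\,\mathcal T_\alpha[f_j]$ be a finite sum with $f_j\in\mathcal C_I$. If $\Phi_\alpha$ vanishes identically in $z$ for infinitely many real $\alpha$, then it does so for every real $\alpha$.*

*Proof.* Substitute $Q_{ij}=a_ia_jY_{ij}$ with $a_i^2=2k_i+Y_{ii}$. This maps the cone onto itself, with $E_i=k_i+Y_{ii}$ and $dQ=\prod_i(2E_ia_i^{n-1})\,dY$. For large $\alpha$, and hence for all $\alpha$,
$$\mathcal T_\alpha[f]=e^{-z\sum k_i}\,R_\alpha\big(Fe^{-z\operatorname{tr}Y}\big),\qquad F=f\prod_i2c_i(2k_i+Y_{ii})^{\alpha-1}.\tag{11}$$

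We first show that $\Phi_\alpha$ is determined by its large-$z$ asymptotic series. Fix $\alpha$, and use (9) to raise the index until the Riesz density is locally integrable. Put $Y=y\hat Y$ with $\operatorname{tr}\hat Y=1$, and integrate over the compact set of $\hat Y$. Then $e^{z\sum k_i}\Phi_\alpha$ is a finite sum of integer powers of $z$ times integrals
$$\int_0^\infty y^{\beta-1}h(y)\,e^{-zy}\,dy.\tag{12}$$
Here $\beta>0$ is the same in every term, and each $h$ is real analytic on $[0,\infty)$ with polynomial growth.

Division by $z$ preserves the form (12), replacing $h(y)$ by $y\int_0^1v^{\beta-1}h(vy)\,dv$. So $z^{-N}e^{z\sum k_i}\Phi_\alpha$ is a single integral of this form for large $N$. By Watson's lemma, its asymptotic series determines the Taylor series of $h$ at zero. If the series vanishes, then $h=0$ by analyticity, and $\Phi_\alpha=0$.

The asymptotic series is found by expanding $F$ at $Y=0$. By (9), a monomial $p(Y)$ of degree $l$ contributes $p(-\partial_Z)(\det Z)^{-\alpha}$ at $Z=z\mathbb 1$. This is $z^{-n\alpha-l}$ times a polynomial in $\alpha$. Hence
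$$\Phi_\alpha\sim e^{-z\sum k_i}\,z^{-n\alpha}\prod_i(2k_i)^\alpha\sum_l\pi_l(\alpha)\,z^{-l}$$
with polynomials $\pi_l$. Each $\pi_l$ has infinitely many zeros, so it vanishes identically. ∎

### 3.3 The Gauge Field and the Metric in AdS

**Result 2.** *For every $d\ge3$ and to all orders in the $t_i$, the field*
$$A_\mu=\sum_It_I\,e^{i\mathbf k_I\cdot\mathbf x}\,\mathcal T_{\frac{3-d}2}[A_{I\mu}]\tag{13}$$
*solves the Yang–Mills equations on AdS$_{d+1}$. With $H_I$ given by the double copy (5), the metric*
$$g^{\mu\nu}=z^2\,\frac{\delta^{\mu\nu}+\sum_It_I\,e^{i\mathbf k_I\cdot\mathbf x}\,\mathcal T_{\frac{1-d}2}[H_I^{\mu\nu}]}{1-\frac1{d-1}\sum_It_I\,e^{i\mathbf k_I\cdot\mathbf x}\,\mathcal T_{\frac{1-d}2}[\operatorname{tr}_wH_I]}\tag{14}$$
*solves $R_{\mu\nu}=-d\,g_{\mu\nu}$.*

*Proof.* For $\alpha\ne0$ define
$$\gamma^{\mu\nu}=\delta^{\mu\nu}+\sum_It_Ie^{i\mathbf k_I\cdot\mathbf x}\,\mathcal T_\alpha[H_I^{\mu\nu}],\qquad B=1+\frac1{2\alpha}\sum_It_Ie^{i\mathbf k_I\cdot\mathbf x}\,\mathcal T_\alpha[\operatorname{tr}_wH_I],$$
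and put $\rho=zB^{-1/2}$.

*Step 1: superposition.* Let $2\alpha$ be a large integer and $w\in\mathbb R^{2\alpha}$. Integrate the $t_I$ term of (1) with the measure $\prod_{i\in I}c_i\pi^{-\alpha}d^{2\alpha}q_i/E_i$. By (8), the integrals and their derivatives converge for $z>0$.

The $t_I$ coefficient of the Ricci tensor is a sum of products of currents on disjoint subsets. Integration therefore commutes with forming the Ricci tensor, and the integrated metric is Ricci-flat.

*Step 2: symmetry.* The integrated metric is invariant under $O(2\alpha)$ acting on $w$. Now consider an infinitesimal rotation of $z$ into $w^r$, which leaves the $\epsilon_i$ fixed. By covariance of (1), its Lie derivative is proportional to the action of $\sum_iE_i\,\partial/\partial q_i^r$ on the integrand. Against the measures $d^{2\alpha}q_i/E_i$ this is a total derivative. The metric is thus invariant under $\mathfrak{so}(2\alpha+1)$.

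At $w=0$ its inverse is block diagonal, with blocks $\gamma^{\mu\nu}$ and $B\,\delta^{rs}$. The orbits in $z>0$ are connected hemispheres. Hence the metric is the warped product $\gamma+\rho^2ds^2_{S^{2\alpha}}$, with $z$ replaced by $\sqrt{z^2+w^2}$. Ricci-flatness of this warped product reads
$$R_{\mu\nu}(\gamma)=\frac{2\alpha}\rho\,\nabla_\mu\nabla_\nu\rho,\qquad\rho\nabla^2\rho+(2\alpha-1)\big(|\nabla\rho|^2-1\big)=0.\tag{15}$$

*Step 3: continuation.* The $t_I$ coefficients of (15) are polynomials in $\alpha^{\pm1}$, $z^{\pm1}$ and derivatives of transforms on disjoint subsets. By Lemma 1, after multiplication by a power of $\alpha$ they have the form required in Lemma 2. Thus (15) holds for every real $\alpha\ne0$.

*Step 4: Weyl rescaling.* This step is the map of [11]. In $d+1$ dimensions,
$$R_{\mu\nu}(\rho^{-2}\gamma)=R_{\mu\nu}(\gamma)+\frac{d-1}\rho\,\nabla_\mu\nabla_\nu\rho+\frac{\rho\nabla^2\rho-d\,|\nabla\rho|^2}{\rho^2}\,\gamma_{\mu\nu}.$$
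At $2\alpha=1-d$, equations (15) cancel the first two terms and turn the third into $-d\,\rho^{-2}\gamma_{\mu\nu}$. The metric $\rho^{-2}\gamma$ is (14).

For the gauge field, Steps 1 and 2 give an invariant one-form, which has no components along the sphere. Its field equation is
$$D^\mu F_{\mu\nu}+\frac{2\alpha}zF_{z\nu}=0,$$
with flat contractions. Step 3 extends this to all $\alpha$, and at $2\alpha=3-d$ it is the AdS equation. ∎

The two values of $\alpha$ differ by one. By (9), the product operator sought in [2] therefore has a concrete form: take the flat product (5) under the gluon transform, and act once with $\Omega$ on the integrand.

## 4 Exact Relations for Boundary Correlators

### 4.1 Correlation Functions in Any Dimension

Write $g^{\mu\nu}=z^2\bar g^{\mu\nu}$. Radial gauge means $\bar g^{zz}=1$ and $\bar g^{za}=0$. Tree-level holography uses the perturbative radial-gauge solution $g[b]$ that has boundary value $\delta^{ab}+b^{ab}$ and no exponential growth as $z\to\infty$.

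Let $\tau^{ab}[b]$ be the coefficient of $z^d$ in $\bar g^{ab}$. It equals $-\frac{16\pi G_N}d\langle T^{ab}\rangle$ up to known local terms, which are absent for odd $d$ [16]. Expand
$$\tau[b]=\sum_{r\ge1}\frac1{r!}\,\Psi_{r+1}(b,\dots,b).\tag{16}$$
Up to normalization and the convention for contact terms, $\Psi_{r+1}$ is the connected $(r+1)$-point function generated by $Z_{CFT}$.

The metric (14) is brought to radial gauge order by order. A vector field $t_I\,\xi^\mu(z)e^{i\mathbf k_I\cdot\mathbf x}$ produces
$$\delta\bar g_I^{zz}=-2z\,\partial_z(\xi^z/z),\qquad\delta\bar g_I^{za}=-\partial_z\xi^a-ik_I^a\xi^z.\tag{17}$$
So two integrations from $z=\infty$ suffice at each order, and they preserve exponential decay. Let $b_I$ and $\tau_I$ be the coefficients of $z^0$ and $z^d$ in the resulting $\bar g^{ab}_I$. In particular $b_i=\epsilon_i\otimes\epsilon_i$.

**Result 3.** *These coefficients exist, and for $I=\{1,\dots,n\}$,*
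$$\Psi_{n+1}(b_1,\dots,b_n)=\tau_I-\sum_{r=1}^{n-1}\ \sum_{\{J_1,\dots,J_r\}}\Psi_{r+1}(b_{J_1},\dots,b_{J_r}),\tag{18}$$
*where the inner sum is over unordered partitions of $I$. With the Ward identities, this determines all tree-level stress-tensor correlators from gluon amplitudes.*

*Proof.* At nonzero momentum, the linearized solutions in radial gauge are of three kinds. There are transverse traceless modes proportional to $\mathcal K(kz)$, and exponentially growing transverse traceless modes. There are also residual gauge modes, at most quadratic in $z$, which realize boundary diffeomorphisms and Weyl rescalings. A linearized solution without exponential growth therefore has a boundary value and is determined by it.

Suppose our metric agrees with $g[b]$ on all proper subsets of $I$. The difference of the $t_I$ coefficients solves the linearized equations and does not grow exponentially. It is removed by a unique choice of $b_I$. By induction our metric equals $g[b]$ with $b=\sum_Jt_Jb_Je^{i\mathbf k_J\cdot\mathbf x}$. The $t_I$ coefficient of (16) is then (18).

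The tensors $\epsilon_i\otimes\epsilon_i$ span the transverse traceless polarizations. The diffeomorphism and Weyl Ward identities reduce any longitudinal or trace argument to lower correlators and, for even $d$, the known anomaly. The recursion therefore closes. ∎

### 4.2 The Product Operator for Odd Boundary Dimension

Let $d=2m+1$. By (9), $R_{-m}(\phi)=\Omega^m\phi|_{Q=0}$. Every coefficient of $\bar g$ is then a polynomial in $z$ times $e^{-z\sum k_i}$.

The leading order of the Einstein equations forces $\bar g^{zz}=1$ at $z=0$. The integrations in (17) thus preserve this form, and all correlators are rational in the momenta and the $k_J$.

The two-point function is $\Psi_2(b)=\kappa k^d\,b^{TT}$, where $\kappa$ is the coefficient of $x^d$ in $\mathcal K(x)$. In terms of rising factorials,
$$\kappa^{-1}=-(-4)^m\left(\tfrac12\right)_m\left(\tfrac32\right)_m.$$

Give the last leg momentum $\mathbf k_0=-\mathbf k_I$ and a null transverse polarization $\epsilon_0$. From now on each $\Psi$ is contracted with $\epsilon_0\otimes\epsilon_0$. Put
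$$E_0=\sqrt{k_0^2+q_I^2},\qquad\mathcal E=\sum_{i=0}^nE_i,\qquad E_T=\sum_{i=0}^nk_i.$$

The coordinate change at order $t_I$ does not affect the component $\epsilon_0\cdot\bar g_I\cdot\epsilon_0$. In radial gauge this component is therefore $u(z)+v(z)$, where $u=\mathcal T_{-m}[H_I(\epsilon_0)]$. The remainder $v$ consists of the products of lower-order coefficients generated by the denominator of (14) and by the earlier coordinate changes. Write $u_j,v_j$ for the Taylor coefficients at $z=0$.

**Result 4.** *For odd $d$ and all $n\ge2$,*
$$\begin{aligned}\Psi_{n+1}={}&\kappa\Big(\frac{\sqrt\pi}{\Gamma(d/2)}\Big)^{n}\prod_{i=0}^nk_i^d\;\;\Omega^m\!\left[\frac{s_IH_I(\epsilon_0)}{\mathcal E\,E_0E_1\cdots E_n}\right]_{Q=0}\\&+v_d-\kappa k_0^d\,v_0-\sum_{r=2}^{n-1}\ \sum_{\{J_1,\dots,J_r\}}\Psi_{r+1}(b_{J_1},\dots,b_{J_r}).\end{aligned}\tag{19}$$
*Away from the other energy singularities, all poles at $E_T=0$ come from the first line, and they are unchanged if $s_IH_I(\epsilon_0)$ is replaced by the KLT product. In AdS$_4$,*
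$$\Psi_{n+1}=\frac{2^n}3\prod_{i=0}^nk_i^3\;\;\Omega\!\left[\frac{\sum_{\sigma,\sigma'}\mathcal A(\sigma)S[\sigma|\sigma']\mathcal A(\sigma')}{\mathcal E\,E_0E_1\cdots E_n}\right]_{Q=0}+\ \text{terms regular at }E_T=0.\tag{20}$$
*The amplitudes are evaluated on the momenta (7), with any regular extension away from $\mathcal E=0$.*

*Proof.* Put $f=H_I(\epsilon_0)$. For large integer $2\alpha$, Step 2 above shows that the superposition of $f\,e^{-zE_I+iq_I\cdot w}$ depends only on $z^2+w^2$. Apply $(-\nabla_w^2)^j$ at $w=0$, using $(\nabla_w^2)^j|w|^{2j}=4^jj!\,(\alpha)_j$. This gives
$$\mathcal T_\alpha\big[(q_I^2)^jf\big]=(-4)^j(\alpha)_j\Big(\frac1{2z}\partial_z\Big)^j\,\mathcal T_\alpha[f].\tag{21}$$
By Lemma 2, (21) also holds at $\alpha=-m$.

At that value the right side vanishes for $j>m$. For $j=m$ the left side is regular at $z=0$, so $u$ contains no odd power of $z$ below $z^d$. Consequently the $z$-derivative of (21) at $z=0$ vanishes unless $j=m$, when it equals $4^mm!\,(\frac32)_m\,u_d$.

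The transform $\mathcal T_{-m}$ involves only finitely many derivatives at $Q=0$, so we may expand $1/E_0$ in powers of $q_I^2$. We obtain
$$\mathcal T_{-m}\Big[\frac{E_I}{E_0}f\Big]_{z=0}=-\partial_z\mathcal T_{-m}\Big[\frac f{E_0}\Big]_{z=0}=-\binom{-1/2}{m}\frac{4^mm!\,(\frac32)_m}{k_0^d}\,u_d=\frac{u_d}{\kappa k_0^d}.$$
Since $s_I=(E_I-E_0)\,\mathcal E$, it follows that
$$u_d-\kappa k_0^d\,u_0=\kappa k_0^d\;\mathcal T_{-m}\Big[\frac{s_If}{E_0\,\mathcal E}\Big]_{z=0}.$$
The left side is the contribution of $u$ to $\tau_I-\Psi_2(b_I)$. Substitution in (18) proves (19).

The second line of (19) involves only currents with fewer than $n$ legs. By induction its denominators are products of factors $k_{L_1}+\dots+k_{L_p}+\eta\,k_{L_1\cup\dots\cup L_p}$ with $\eta\in\{0,\pm1\}$. The factor $E_T$ requires $n$ separate legs, so it does not occur. The second line is thus regular at any point of $E_T=0$ where the other factors are nonzero.

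By (4), $s_If$ equals the KLT product on $\mathcal E=0$. This hypersurface is smooth, because $\partial\mathcal E/\partial Q_{12}=1/E_0$. Two regular extensions therefore differ by $\mathcal E$ times a regular function, which contributes no pole to (19). ∎

The usual flat-space limit [17] relates only the leading pole in $E_T$ to an amplitude. Result 4 also gives all the subleading poles, from the dependence of the same amplitude on the auxiliary momenta.

### 4.3 The Three-Point Function

Take $d=3$ and $n=2$. The second line of (19) vanishes, and (6) gives
$$s_{12}H_{12}(\epsilon_0)=\mathcal A_3^2+s_{12}\,(\epsilon_0\cdot\epsilon_1)(\epsilon_1\cdot\epsilon_2)(\epsilon_2\cdot\epsilon_0).$$
The last term is the quadratic term of a matrix exponential. It disappears if $\log\bar g^{ab}$ is used as the field, as in [17].

The amplitude $\mathcal A_3$ does not depend on $Q$. On functions of the energies, $\Omega=\partial_0\partial_1+\partial_1\partial_2+\partial_2\partial_0$ with $\partial_i=\partial/\partial E_i^2$. Writing $1/\mathcal E=\int_0^\infty e^{-z\mathcal E}dz$, we find that the first term contributes
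$$\frac{\mathcal A_3^2}3\int_0^\infty dz\,e^{-E_Tz}\sum_{\rm cyclic}k_0^2(1+k_1z)(1+k_2z)=\frac{\mathcal A_3^2}3\left(E_T-\frac{\sum_{i<j}k_ik_j}{E_T}-\frac{k_0k_1k_2}{E_T^2}\right).$$
This is the Einstein three-point function of Maldacena and Pimentel [17], including its subleading pole and its regular term.

## 5 Conclusions

Equations (5) and (14) express the nonlinear AdS metric through gluon amplitudes, at every multiplicity and in every bulk dimension from four upward, including AdS$_5$. Equation (18) turns this metric into boundary correlators. For odd $d$, equation (19) is an amplitude expansion for full Einstein gravity, whose total-energy poles are given by one differential operator acting on the KLT product.

The product is taken before the transform, so it is not a product of integrated AdS gluon correlators. The part of a correlator that is regular at $E_T=0$ is given recursively. The results hold at tree level, and they do not cover the loop corrections or the Gaussian soft wall discussed in [2].
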